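\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\oG}{\overline{G}}

\title{On the non-neighbours of $2$ in Gruenberg--Kegel graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gruenberg--Kegel graph of a finite group $G$ has the prime divisors of $|G|$ as vertices, and joins $r$ to $s$ when $G$ has an element of order $rs$. Chen, Gorshkov, Maslova and Yang showed that the non-neighbours of $2$ induce a union of cliques, and located these primes in a normal series of $G$.

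We give a short proof of their theorem that needs neither Vasil'ev's structure theorem nor the adjacency criteria for simple groups. The groups of Lie type are treated together, apart from one matrix calculation. The same argument gives their theorem on strongly regular graphs with no further case analysis.
\end{abstract}

\section{Introduction}

All groups below, other than algebraic groups, are finite. Graphs have no loops or multiple edges.

For a group $G$, write $\omega(G)$ for the set of orders of its elements and $\pi(G)$ for the set of primes dividing $|G|$. The \emph{Gruenberg--Kegel graph} $\Gamma(G)$ is defined on $\pi(G)$ by joining distinct primes $r$ and $s$ whenever $rs\in\omega(G)$. Sets of vertices are identified with the subgraphs they induce, and a \emph{union of cliques} is a graph whose connected components are complete. For $G$ of even order put
$$\tau(G)=\{r\in\pi(G)\mid r\ne 2,\ 2r\notin\omega(G)\},$$
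and let $t(2,G)$ be the largest size of a coclique through $2$. Thus $t(2,G)\ge2$ means that $\tau(G)\neq\varnothing$.

A single non-neighbour of $2$ already restricts a group severely. Chigira, Iiyori and Yamaki~\cite{CIY} proved that the corresponding Sylow subgroup is abelian and that there is at most one non-abelian composition factor. Vasil'ev~\cite{Va} obtained the second fact independently, within a structure theorem that extends the Gruenberg--Kegel theorem~\cite{Wi}; see also~\cite{VG}. Our purpose is to give a simpler proof of the following refinement.

\begin{theorem}[{\cite[Theorem~1]{CGMY}}]\label{main}
Suppose that $G$ has even order and that $\tau=\tau(G)$ is non-empty.

$(1)$ Let $G$ be non-solvable, with solvable radical $K$. Then the socle $S=G_0/K$ of $G/K$ is a non-abelian simple group, so $G/K$ is almost simple, and
$$\tau\subseteq\pi(K)\setminus\pi(G/K)\qquad\text{or}\qquad \tau\subseteq\pi(S)\setminus\bigl(\pi(K)\cup\pi(G/G_0)\bigr).$$
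Moreover, $t(2,G)=2$ or $t(2,G)\le t(2,S)$.

$(2)$ The subgraph of $\Gamma(G)$ induced on $\tau$ is a union of cliques.
\end{theorem}

The proof in~\cite{CGMY} rests on Vasil'ev's theorem, the Gruenberg--Kegel theorem and the $Z^*$-theorem. For simple groups it appeals, family by family, to the arithmetic adjacency criteria of Vasil'ev and Vdovin~\cite{VV05,VV11}. The recent paper~\cite{GKY} also derives the simple case from these criteria.

We use none of these results. If $\tau$ meets $\pi(K)$, an involution inverts a Hall $\tau$-subgroup of $K$, and the Frattini argument gives everything. Otherwise the problem passes to $G/K$. In a group of Lie type, a semisimple element that commutes with no involution is regular. So, with at most one exception, a prime $r\in\tau(S)$ has cyclic Sylow subgroups, and its neighbours all divide the order of one torus.

\begin{remark}
We do use the odd order theorem, the list of finite simple groups, textbook facts on groups of Lie type, and the \textsc{Atlas} for the sporadic groups and the Tits group. Statement~$(2)$ implies that the connected components avoiding $2$ are cliques. The classification-free proof of that special case, due to Suzuki~\cite{Su}, is over $160$ pages long.
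\end{remark}

A connected, non-complete, $k$-regular graph on $v$ vertices is \emph{strongly regular} if the number of common neighbours of two distinct vertices is a constant $\lambda$ for adjacent pairs and a constant $\mu$ for non-adjacent pairs. In answer to a question of Koolen, the next two theorems were also proved in~\cite{CGMY}.

\begin{theorem}\label{srg}
If $\Gamma(G)$ is strongly regular, then either its complement is a triangle-free strongly regular graph, or $\Gamma(G)$ is complete multipartite and every part has size~$2$.
\end{theorem}

\begin{theorem}\label{multi}
No Gruenberg--Kegel graph is complete multipartite with two or more parts, all of size at least~$3$.
\end{theorem}

The bipartite case of Theorem~\ref{multi} is due to Maslova and Pagon~\cite{MP}. The general proof in~\cite{CGMY} runs through twelve cases of groups of Lie type; here it takes one paragraph.

Several ingredients have earlier sources. Frattini arguments combined with fixed-point-free $2$-groups occur in this setting in~\cite{Va,CGMY}. Lemma~\ref{outer} is essentially \cite[Lemma~1.2]{Va}, and invariant classes of involutions are a standard tool for such statements, cf.~\cite{FKS}. The cyclicity in Lemma~\ref{simple} and the exceptional role of $PSL_3(2^f)$ and $PSU_3(2^f)$ are known; see \cite[Lemma~2.3]{GV} and \cite[Section~3]{GKY}. Maximal tori underlie~\cite{Wi,VV05}, and the passage from centralizers of odd order to regular elements also appears in~\cite{MY}. We prove each of these facts in the form we need. What is new is the direct route from them to Theorems~\ref{main}--\ref{multi}.

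\section{Preliminaries}

If $X$ is a section of $G$, then $\omega(X)\subseteq\omega(G)$. We use this without comment, together with Hall's theorems on solvable groups and the solvability of groups of odd order~\cite{FT}. A group $X$ acts \emph{freely} on a group $H\ne1$ if $C_H(x)=1$ for all $1\neq x\in X$.

\begin{lem}[{\cite[Theorems~10.1.4 and~10.3.1]{Go}}]\label{free}
Let $X$ act freely on $H$. Then the Sylow $2$-subgroups of $X$ are cyclic or generalized quaternion, and every subgroup of $X$ whose order is a product of two primes, equal or not, is cyclic. If $X$ contains an involution, then this involution inverts every element of $H$, and $H$ is abelian.
\end{lem}

\begin{lem}[{\cite{Hi,Lu}}]\label{three}
If $G$ is solvable, then $\Gamma(G)$ has no coclique of size~$3$.
\end{lem}

\begin{proof}
Let $\{a,b,c\}$ be a coclique. Passing to a Hall subgroup, assume that $\pi(G)=\{a,b,c\}$. A minimal normal subgroup $V$ of $G$ is, say, an $a$-group, and a Hall $\{b,c\}$-subgroup $X$ acts freely on $V$. A minimal normal subgroup of $X$ is, say, an elementary abelian $b$-group, and has order $b$ by Lemma~\ref{free}. Hence $X$ has a subgroup of order $bc$. It is cyclic by the same lemma, a contradiction.
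\end{proof}

Whenever $S$ is a simple group of Lie type in characteristic $p$ (the Tits group is excluded), we write $S=L/Z$. Here $L=\bG^F$ for a simply connected simple algebraic group $\bG$ over $\overline{\mathbb F}_p$ with a Steinberg endomorphism $F$, and $Z=Z(\bG)^F$. Thus $Z$ lies in every maximal torus of $\bG$. As usual, $\ve=+$ indicates $SL_n$ or $E_6$, and $\ve=-$ indicates $SU_n$ or ${}^2E_6$. For the first three facts below see \cite[Chapters~14 and~21--24]{MT}, and for the fourth see \cite[Theorems~2.5.1 and~2.5.12]{GLS}.

\begin{lem}\label{lie}
With this notation the following hold.

$(a)$ If $x$ lies in a maximal torus $\bT$ of $\bG$, then $C_{\bG}(x)$ is connected and reductive. It is generated by $\bT$ and the root subgroups for the roots $\alpha$ with $\alpha(x)=1$.

$(b)$ An $F$-stable connected reductive subgroup $\bC$ has an $F$-stable maximal torus $\bT$ lying in an $F$-stable Borel subgroup. If $W$ is the Weyl group of $\bC$, then $N_{\bC}(\bT)^F/\bT^F\cong W^F$. The longest element of $W$ belongs to $W^F$, and is an involution unless $\bC=\bT$.

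$(c)$ If an odd prime $r$ divides $|Z|$, then either $L=SL_n^\ve(q)$ and $r$ divides $(n,q-\ve)$, or $S=E_6^\ve(q)$ and $r=3$.

$(d)$ $\Aut(S)=\Inndiag(S)\rtimes E$, where $|\Inndiag(S):S|=|Z|$. We may take $F$ to be a product of standard field and graph endomorphisms of $\bG$, and then each element of $E$ is induced by such a product.
\end{lem}

\begin{lem}\label{centr}
The group $E$ centralizes an involution of $S$.
\end{lem}

\begin{proof}
The standard representatives $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ of the simple reflections satisfy the braid relations \cite[9.3.2]{Sp}. So their product $n_0$ along a reduced word for the longest element $w_0$ of the Weyl group does not depend on the word. A standard field or graph endomorphism permutes the $n_\alpha$ by a symmetry of the Coxeter diagram. Such a symmetry fixes $w_0$, so the endomorphism fixes $n_0$. Thus $n_0\in L$, and $E$ centralizes $n_0Z$. This element has even order because it maps onto $w_0$.
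\end{proof}

\begin{lem}[{\cite[Lemma~3.1]{GGHR}}]\label{second}
If the non-neighbours of some vertex of a strongly regular graph induce a disconnected subgraph, then the graph is complete multipartite.
\end{lem}

\begin{proof}
The eigenvalues $\theta\ge0>\theta'$ other than $k$ satisfy $\theta|\theta'|=k-\mu$. The subgraph in question is $(k-\mu)$-regular and disconnected, so interlacing gives $\theta\ge k-\mu$. Interlacing with an induced path on three vertices gives $|\theta'|\ge\sqrt2$. Hence $k=\mu$, that is, non-adjacent vertices have the same neighbours.
\end{proof}

\section{Non-neighbours of the vertex $2$}

In this section we prove Theorem~\ref{main}. For a non-solvable group $G$, let $K$ be its solvable radical, $\oG=G/K$ and $\tau=\tau(G)$. The socle of $\oG$ is a direct product of non-abelian simple groups and has trivial centralizer. So $\oG$ is almost simple as soon as its socle is simple.

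\begin{prop}\label{radical}
Let $G$ be non-solvable and $\tau\cap\pi(K)\ne\varnothing$. Then $\oG$ is almost simple, $\tau\subseteq\pi(K)\setminus\pi(\oG)$, and $\tau$ is a clique.
\end{prop}

\begin{proof}
Let $H\neq1$ be a Hall $\tau$-subgroup of $K$, and put $N=N_G(H)$ and $C=C_G(H)$. The Frattini argument gives $G=KN$, so a Sylow $2$-subgroup $P$ of $N$ is non-trivial. By the definition of $\tau$, the group $P$ acts freely on $H$ and $|C|$ is odd. Then $CK/K$ is a solvable normal subgroup of $\oG$, whence $C\le K$.

Let $t\in P$ be an involution. By Lemma~\ref{free}, $H$ is abelian and is inverted by $t$, and hence by every $N$-conjugate of $t$. Therefore $C\langle t\rangle$ is normal in $N$, with Sylow $2$-subgroup $\langle t\rangle$. A second Frattini argument gives $N=C\,C_N(t)$, so
$$G=K\,C_G(t).$$
Thus every odd prime in $\pi(\oG)$ is adjacent to $2$. It follows that $\tau\subseteq\pi(K)\setminus\pi(\oG)$, and $\tau=\pi(H)$ is a clique.

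By Lemma~\ref{free}, the Sylow $2$-subgroup $PK/K$ of $\oG$ has a cyclic subgroup of index at most $2$, and so does each of its sections. A non-abelian simple group has non-cyclic Sylow $2$-subgroups by Burnside's transfer theorem. Two simple factors in the socle would therefore give an elementary abelian section of order $16$, which is impossible.
\end{proof}

In the next two lemmas $S=L/Z$ is of Lie type, and $r\ne p$ is an odd prime with $2r\notin\omega(S)$.

\begin{lem}\label{regular}
If $x\in L\setminus Z$ is an $r$-element, then $C_{\bG}(x)$ is a maximal torus.
\end{lem}

\begin{proof}
The group $\bC=C_{\bG}(x)$ is $F$-stable, and by Lemma~\ref{lie}$(a)$ it is connected and reductive of maximal rank. If it is not a torus, then Lemma~\ref{lie}$(b)$ shows that $\bC^F/Z$ has even order. So an involution of $S$ commutes with the non-trivial $r$-element $xZ$, a contradiction.
\end{proof}

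\begin{lem}\label{centre}
If $r$ divides $|Z|$, then $r=3$, $p=2$ and $L=SL_3^\ve(q)$. In this case $3$ has no neighbour in $\tau(S)$.
\end{lem}

\begin{proof}
The group $E_6^\ve(q)$ has a section $W(E_6)$ or $W(F_4)$, and hence an element of order $6$. So $L=SL_n^\ve(q)$ and $r$ divides $(n,q-\ve)$. Fix a basis, orthonormal if $\ve=-$. Then $L$ contains all diagonal matrices of determinant $1$ whose diagonal entries are $(q-\ve)$-th roots of unity.

By Lemma~\ref{regular}, a non-scalar $r$-element of $L$ has no repeated eigenvalue. Applying this to $\diag(\zeta,\zeta^{-1},1,\dots,1)$ with $\zeta$ of order $r$, we get $n=r=3$. This matrix commutes with $\diag(-1,-1,1)$, so $p=2$.

Suppose that $s\in\tau(S)$ is adjacent to $3$. Then $L$ has an element $x$ of order $s$ that commutes with a non-scalar $3$-element $y$ such that $y^3$ is scalar. The eigenvalues of $y$ are distinct and have equal cubes, so they are $\xi,\xi\zeta,\xi\zeta^2$ for some $\xi$. Since $\xi^3=\det y=1$, they are $1,\zeta,\zeta^2$. Hence the natural module is the sum of three eigenlines of $y$, which are mutually orthogonal if $\ve=-$. As $x$ preserves these lines, $s$ divides $q-\ve$. For $\nu$ of order $s$, the matrix $\diag(\nu,\nu,\nu^{-2})\in L$ is now a non-scalar $s$-element with a repeated eigenvalue. This contradicts Lemma~\ref{regular} for the prime $s$.
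\end{proof}

\begin{lem}\label{outer}
Let $S$ be a non-abelian simple normal subgroup of a group $A$. If an odd prime $r$ divides $|A:S|$, then $2r\in\omega(A)$.
\end{lem}

\begin{proof}
Suppose not. Since $|S|$ is even, $r$ does not divide $|C_A(S)|$, so we may factor out $C_A(S)$ and assume that $A\le\Aut(S)$. The outer automorphism groups of the alternating, sporadic and Tits groups are $2$-groups \cite{Atlas}. Thus $S=L/Z$ is of Lie type.

If $r$ does not divide $|Z|$, then $SE$ contains a Sylow $r$-subgroup of $\Aut(S)$ by Lemma~\ref{lie}$(d)$. After conjugating $A$, we may assume that $A\cap SE=S(A\cap E)$ contains a Sylow $r$-subgroup of $A$. Then $r$ divides $|A\cap E|$, and Lemma~\ref{centr} gives $2r\in\omega(A)$.

If $r$ divides $|Z|$, then $L=SL_3^\ve(q)$ with $q$ even, by Lemma~\ref{centre}. The involutions of $S$ are the images of the transvections and form a single conjugacy class. So $A=S\,C_A(t)$ for an involution $t\in S$, and again $2r\in\omega(A)$.
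\end{proof}

\begin{prop}\label{top}
Let $G$ be non-solvable, $\tau\ne\varnothing$ and $\tau\cap\pi(K)=\varnothing$. Then the socle $S=G_0/K$ of $\oG$ is simple, and $\tau\subseteq\pi(S)\setminus\bigl(\pi(K)\cup\pi(G/G_0)\bigr)$.
\end{prop}

\begin{proof}
Let $S$ be a simple factor of the socle, $t\in S$ an involution, and $A=N_{\oG}(S)$. Take any $r\in\tau$ and an element $g\in\oG$ of order $r$. Then $g\in A$, for otherwise $t\,t^g\cdots t^{g^{r-1}}$ is an involution commuting with $g$. By Lemma~\ref{outer}, $r$ does not divide $|A:S|$, so $r$ divides $|S|$. Consequently $|C_{\oG}(S)|$ is odd, and the socle has no second factor. Thus $A=\oG$, and the inclusion follows.
\end{proof}

Let $S$ be a non-abelian simple group. Call $r\in\tau(S)$ \emph{tame} if the Sylow $r$-subgroups of $S$ are cyclic and an element $x$ of order $r$ has abelian centralizer. In that case all subgroups of order $r$ are conjugate, so every neighbour of $r$ divides $|C_S(x)|$. Hence \emph{the neighbours of a tame prime are pairwise adjacent in $\Gamma(S)$}.

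\begin{lem}\label{simple}
At most one prime in $\tau(S)$ is not tame, and such a prime has no neighbour in $\tau(S)$.
\end{lem}

\begin{proof}
Let $S=L/Z$ be of Lie type, and suppose first that $r\in\tau(S)$ does not divide $p|Z|$. Take a Sylow $r$-subgroup $R$ of $L$ and an element $x\in Z(R)$ of order $r$. By Lemma~\ref{regular}, $\bT=C_{\bG}(x)$ is a maximal torus, and it contains $R$. Let $\alpha$ be any root of $\bT$. An element of $\ker\alpha$ centralizes a root subgroup, so $R\cap\ker\alpha=1$ by Lemma~\ref{regular}. Thus $R$ embeds in $\overline{\mathbb F}_p^{\,\times}$ and is cyclic. If $x^g=xz$ with $g\in L$ and $z\in Z$, then $z^r=1$ and so $z=1$. Hence $C_S(xZ)=\bT^F/Z$ is abelian, and $r$ is tame.

By Lemma~\ref{centre}, the only other possible member of $\tau(S)$ is $3$ when $p=2$, and $p$ when $p$ is odd. The former, if it divides $|Z|$, has no neighbour in $\tau(S)$ by that lemma. Neither has the latter, by Lemma~\ref{regular}, since a torus has no element of order $p$.

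The groups $Alt_5\cong PSL_2(4)$ and $Alt_6\cong PSL_2(9)$ are already covered. Let $S=Alt_n$ with $n\ge7$, and let $r\in\tau(S)$. An $r$-cycle $x$ has centralizer $\langle x\rangle\times Alt_{n-r}$, so $n-r\le3$. This centralizer is therefore abelian, and $r>n/2$, so $r$ is tame.

Finally, let $S$ be sporadic or the Tits group, and let $r\in\tau(S)$. By~\cite{Atlas}, an element of order $r$ has centralizer of order $r$, except when $(S,r)$ is $(M_{23},5)$, $(Th,13)$ or $(M,29)$, where the order is $3r$. So these centralizers are cyclic, the Sylow $r$-subgroups have order $r$, and $r$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G$ is solvable, then $\tau$ is a clique by Lemma~\ref{three}. If $G$ is non-solvable and $\tau$ meets $\pi(K)$, then Proposition~\ref{radical} applies; here $\tau$ is a clique, so $t(2,G)=2$.

In the remaining case Proposition~\ref{top} gives the structure of $G$ and the required inclusion. In particular $\tau\subseteq\tau(S)$. A coclique of $\Gamma(G)$ through $2$ is therefore a coclique of $\Gamma(S)$, and $t(2,G)\le t(2,S)$.

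Let $a,r,b\in\tau$ be distinct, with $r$ adjacent to both $a$ and $b$ in $\Gamma(G)$. None of these primes divides $|K|\cdot|G/G_0|$, so elements of orders $ar$ and $br$ lie in $G_0$ and keep their orders in $S$. By Lemma~\ref{simple}, $r$ is tame. Hence $a$ and $b$ are adjacent in $\Gamma(S)$, and so in $\Gamma(G)$. Thus $\tau$ is a union of cliques.
\end{proof}

\section{Strongly regular and complete multipartite Gruenberg--Kegel graphs}

We first reduce Theorem~\ref{srg} to Theorem~\ref{multi}, as in~\cite{CGMY}, and then prove the latter.

\begin{proof}[Proof of Theorem~\ref{srg}]
The complement of $\Gamma(G)$ is strongly regular or a union of cliques of equal size at least $2$. So it suffices to show that $\Gamma(G)$ has no coclique of size $3$.

Suppose it has one. Then $G$ is non-solvable by Lemma~\ref{three}, so $2$ is a vertex. By strong regularity, every vertex lies in a coclique of size $3$. Hence $\tau(G)$ is not a clique, and it is disconnected by Theorem~\ref{main}. By Lemma~\ref{second}, $\Gamma(G)$ is complete multipartite. Its parts have equal size, which is at least $3$, contrary to Theorem~\ref{multi}.
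\end{proof}

\begin{proof}[Proof of Theorem~\ref{multi}]
Suppose that $\Gamma(G)$ is such a graph. By Lemma~\ref{three}, $G$ is non-solvable. The part containing $2$ is $\{2\}\cup\tau$, so $\tau$ is a coclique of size at least $2$. This rules out the case of Proposition~\ref{radical}, and Proposition~\ref{top} applies. By Lemma~\ref{simple}, some $r\in\tau$ is tame in $S$. Since $r$ does not divide $|K|\cdot|G/G_0|$, the Sylow $r$-subgroups of $G$ are cyclic. So every neighbour of $r$ divides the order of $C=C_G(x)$, where $x$ is a fixed element of order $r$. Any other part of $\Gamma(G)$ is then a coclique of size at least $3$ in $\Gamma(C)$. But $C$ has odd order and is therefore solvable, which contradicts Lemma~\ref{three}.
\end{proof}

\end{document}
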